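# A short proof of the Erdős–Hajnal conjecture for paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every $n$-vertex graph with no induced $t$-vertex path has a clique or stable set of size at least $n^{\varepsilon}$, where $\varepsilon=2^{-5^t}$. The proof uses only counting, the union bound and Markov's inequality.

## 1. Introduction

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $\alpha(G)$ and $\omega(G)$ for the largest sizes of a stable set and a clique. Put $h(G)=\max(\alpha(G),\omega(G))$. Applied to a vertex set, these parameters refer to the subgraph it induces. A graph is *$P_t$-free* if it has no induced path on $t$ vertices.

**Theorem 1.** *For every $t\ge1$, every $P_t$-free graph $G$ satisfies $|G|\le h(G)^{c_t}$, where $c_t=2^{5^t}$.*

### Previous results

The existence of some exponent $c_t$ is the path case of the Erdős–Hajnal conjecture [6]. Nguyen, Scott and Seymour proved it for $t=5$ [13], and proved $h(G)\ge 2^{(\log|G|)^{1-o(1)}}$ for every $t$ [11]. In October 2026 it was proved for all $t$, independently by Huang, Zhou and Zhou [9] and by Nguyen [10]. A further proof, by a team at Google Research and Google DeepMind, is reported in [10]. I have not seen that manuscript, so the comparison here is with [9] and [10].

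Both [9] and [10] rely on:

- Rödl's theorem [14];
- the Alon–Pach–Solymosi substitution theorem [1];
- the comb lemma [5];
- theorems on anticomplete sets in sparse $P_t$-free graphs [2, 4, 11];
- iterative sparsification, with blockades whose pairs are only approximately complete or anticomplete.

In addition, [10] uses the Bucić–Fox–Pham theorem [3], and [9] uses a reduction of Huang, Ju and Zhou [8].

### What is new

The proof below uses none of these tools and quotes no outside theorem. It has no sparse or dense subgraphs and no approximate adjacency between sets. It also gives an explicit exponent.

The main new ingredient is Theorem 2, which says that a hereditary class has the Erdős–Hajnal property as soon as it satisfies two counting conditions. It is proved by examining one random array of vertices. Three lemmas then verify the two conditions for $P_{t+1}$-free graphs, assuming Theorem 1 for $P_t$. The last of them, a polynomial bound on the number of neighbourhood traces, is the other new ingredient.

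### Ideas taken from earlier work

The plan of finding large sets on which few vertices are mixed comes from [12, 13]. The induction on $\alpha\omega$ is standard (see [5]), and Claim 1 is a double-sampling argument in the style of [15].

The way Lemma 4 lengthens a path is that of [10, Section 4.1] and [9, Section 3], and our cloned sets are close to the two-labeled lifts of [9]. Those papers work inside iterated substitutions of paths, which we replace by a direct count. The induction on $r$ in Lemma 5 follows Nguyen's "splitting paths" form [10] of the Gyárfás path argument [7].

## 2. A criterion for the Erdős–Hajnal property

We write $u\sim v$ if $u$ and $v$ are adjacent. A vertex outside a set $X$ is *complete* to $X$ if it is adjacent to all of $X$, *anticomplete* to $X$ if it is adjacent to none of $X$, and *mixed* on $X$ otherwise.

The *trace* of a vertex on a set $A$ is the set of its neighbours in $A$. Let $\operatorname{tr}(B,A)$ be the number of distinct traces on $A$ of the vertices of $B$.

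A *cloned set* is a vertex set $S$ together with a vertex $x'$ for each $x\in S$, such that all $2|S|$ vertices are distinct and

$$x'\sim y\iff x\sim y\qquad\text{for all distinct }x,y\in S. \tag{1}$$

Nothing is assumed about the pairs $xx'$ or $x'y'$. For $Y\subseteq S$ we write $Y'=\{y':y\in Y\}$, and we regard $Y$ as a cloned set too. A vertex $v\notin S\cup S'$ *splits* $S$ if, for every $x\in S$, it is adjacent to exactly one of $x$ and $x'$.

**Theorem 2.** *Let $\mathcal C$ be a class of graphs closed under taking induced subgraphs, and let $K\ge1$ be an integer. Suppose that the following hold in every graph of $\mathcal C$, for every integer $p\ge2$.*

- **(C1)** *If a cloned set $S$ is split by some vertex and $h(S)\le p$, then $|S|\le p^K$.*
- **(C2)** *If $A,B$ are disjoint vertex sets with $|A|\le p$ and $h(B)\le p$, then $\operatorname{tr}(B,A)\le p^K$.*

*Then $|G|\le h(G)^{384K^4}$ for every $G\in\mathcal C$.*

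The idea is to take a clique or stable set in a random sample and to replace each of its vertices by a set of vertices that look the same to the rest of the sample. Condition (C2) makes these sets large. Condition (C1) lets us trim them so that they are pairwise complete or pairwise anticomplete.

**Proof.** Let $D=3K^2+3K+2$ and $L=3D^2$. Since $D\le 8K^2$, we have $2L\le384K^4$. It therefore suffices to prove that
$$\alpha(G)\,\omega(G)\ge n^{1/L}$$
for every $n$-vertex $G\in\mathcal C$. We use induction on $n$, and may assume $n\ge2$.

*Choosing the scale.* Let $e(j)$ be the expected value of $h(X)$, where $X$ is a uniformly random set of $\min(j,n)$ vertices. The function $e$ is nondecreasing, and $2\le e(j)\le h(G)$ for $j\ge2$. So there is a largest integer $k\ge2$ with $e(k^D)\ge k$. Put
$$m=k^D,\qquad M=m^{3K+3},\qquad N=m^D=m^2M^K .$$
Since $m>k$, the choice of $k$ gives
$$e(m)\ge k\qquad\text{and}\qquad e(N)<m .$$

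If $n\le k^L$, then $h(G)\ge k\ge n^{1/L}$ and we are done. So assume $n>k^L=N^3$. By Markov's inequality, a uniformly random vertex set $X$ of any given size at most $N$ satisfies
$$\Pr\big[h(X)>m^3\big]\le m^{-2}. \tag{2}$$

*The random array.* Let $\ell=\lfloor n/M\rfloor$, so that $\ell\ge N$. Fill an array of $M$ rows and $\ell$ columns with distinct vertices of $G$, uniformly at random. Let $x_i$ be the first entry of row $i$, and let $S=\{x_1,\dots,x_M\}$.

- For $i\le M$, let $T_i$ be the set of vertices in row $i$ with the same trace on $S\setminus\{x_i\}$ as $x_i$. In particular $x_i\in T_i$.
- For $i\le m$, let $U_i$ be the set of vertices of $T_i$ that are mixed on no $T_j$ with $j\le m$ and $j\ne i$.

If $i,j\le m$ are distinct, $u\in U_i$ and $w\in U_j$, then
$$u\sim w\iff u\sim x_j\iff x_i\sim x_j. \tag{3}$$
The first equivalence holds because $u$ is not mixed on $T_j$, and the second because $u\in T_i$.

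Fix $i\le m$. The next two claims show that $U_i$ is likely to be large.

**Claim 1.** $\Pr\big[|T_i|\le \ell/N^2\big]\le 3m^{-2}$.

Let $A=S\setminus\{x_i\}$, and let $B$ be the set of the first $N$ entries of row $i$. Given the sets $A$ and $B$, the vertex $x_i$ is uniform in $B$. If $h(B)\le m^3$, then (C2) with $p=M$ gives $\operatorname{tr}(B,A)\le M^K$. In that case at most $M^K$ vertices of $B$ have a trace on $A$ shared by no other vertex of $B$. With (2), this gives
$$\Pr\big[T_i\cap B=\{x_i\}\big]\le m^{-2}+M^K/N=2m^{-2}.$$

Now condition instead on $x_1,\dots,x_M$ and on the set of vertices in row $i$. This determines $T_i$. Each vertex of $T_i\setminus\{x_i\}$ then lies in $B$ with probability $(N-1)/(\ell-1)\le N/\ell$. Hence
$$\Pr\big[|T_i|\le \ell/N^2\text{ and }T_i\cap B\ne\{x_i\}\big]\le 1/N\le m^{-2}.$$
Adding the two bounds proves Claim 1.

**Claim 2.** $\Pr\big[|U_i|<|T_i|/2\big]\le 3m^{-2}$.

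Fix an array with $h(S)\le m^3$, and let $v\in T_i$. For each $j\ne i$ such that $v$ is mixed on $T_j$, choose $x_j'\in T_j$ so that $v$ is adjacent to exactly one of $x_j$ and $x_j'$. These vertices $x_j$ form a cloned set split by $v$. By (C1), there are at most $m^{3K}$ such indices $j$.

Now permute the rows other than row $i$ uniformly at random. This fixes $S$ and $T_i$, and permutes the other sets $T_j$. Each permuted row lands among the first $m$ rows with probability $(m-1)/(M-1)\le m/M$. So $v\notin U_i$ with probability at most $m^{3K+1}/M=m^{-2}$. By Markov's inequality, $|T_i\setminus U_i|>|T_i|/2$ with probability at most $2m^{-2}$.

Permuting rows in this way preserves the distribution of the random array. By (2), the assumption $h(S)\le m^3$ fails with probability at most $m^{-2}$. This proves Claim 2.

*Conclusion.* Call an index $i\le m$ *bad* if $|U_i|<\ell/(2N^2)$, and let $b$ be the number of bad indices. The claims give $\mathbb E\,b\le 6/m<1$. Therefore
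$$\mathbb E\big[h(\{x_1,\dots,x_m\})-b\big]>e(m)-1\ge k-1 .$$
So for some array there is a set $I\subseteq\{1,\dots,m\}$ of $k$ indices, none of them bad, such that $\{x_i:i\in I\}$ is a clique or a stable set. For $i\in I$ we have
$$n>|U_i|\ge\frac{\ell}{2N^2}\ge\frac{n}{4MN^2}\ge\frac n{N^3}=\frac n{k^L}.$$
By induction, $\alpha(U_i)\,\omega(U_i)\ge n^{1/L}/k$.

Suppose that $\{x_i:i\in I\}$ is a clique. By (3), all edges between distinct sets $U_i$ with $i\in I$ are present, so $\omega(G)\ge\sum_{i\in I}\omega(U_i)$. Also $\alpha(G)\ge\alpha(U_i)$ for each $i$. Hence
$$\alpha(G)\,\omega(G)\ge\sum_{i\in I}\alpha(U_i)\,\omega(U_i)\ge n^{1/L}.$$
If $\{x_i:i\in I\}$ is stable, the same argument applies with $\alpha$ and $\omega$ exchanged. ∎

## 3. The two conditions for paths

In Lemmas 3–5 we work in a $P_{t+1}$-free graph, where $t\ge3$, and $q$ denotes an arbitrary integer with $q\ge t$.

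A vertex set is *$q$-rich* if each of its $q$-element subsets contains an induced $P_t$. This property passes to subsets, and is preserved when $q$ increases.

An *$r$-tail* of a vertex $v$ in a set $X$ is a sequence $y_1,\dots,y_r$ of vertices of $X$ such that $v,y_1,\dots,y_r$ is an induced path in this order. No vertex has a $t$-tail.

Lemmas 3 and 4 will give (C1), and Lemma 5 will give (C2).

**Lemma 3.** *Let $S$ be a $q$-rich cloned set. If a vertex $v\notin S\cup S'$ is anticomplete to $S$ and complete to $S'$, then $|S|<q$.*

**Proof.** Otherwise $S$ contains an induced path $x_1,\dots,x_t$. By (1), $x_1',x_2,\dots,x_t$ is then a $t$-tail of $v$. ∎

**Lemma 4.** *Let $1\le r\le t$, and let $S$ be a $q$-rich cloned set with $|S|\ge q^{(t+2)r}$. If a vertex $v\notin S\cup S'$ is complete to $S$ and anticomplete to $S'$, then $v$ has an $r$-tail in $S\cup S'$.*

**Proof.** We use induction on $r$. For $r=1$, any vertex of $S$ will do. Assume the lemma for some $r<t$. Put $g=q^{(t+2)r}$, and suppose that $s=|S|\ge q^{t+2}g$. We must find an $(r+1)$-tail of $v$.

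Let $\mathcal P$ be the set of sequences $(x_1,\dots,x_t)$ in $S$ that form an induced path in this order. Every $q$-subset of $S$ contains one, so
$$|\mathcal P|\ge\binom sq\Big/\binom{s-t}{q-t}=\binom st\Big/\binom qt\ge (s/q)^t\ge t^2g\,s^{t-1}. \tag{4}$$

For $t-r<i<j\le t$, say that a member of $\mathcal P$ *fails at* $(i,j)$ if exactly one of $x_ix_j$ and $x_i'x_j'$ is an edge. We claim that at most $g\,s^{t-1}$ members fail at any given $(i,j)$.

To see this, fix $x_1,\dots,x_{j-1}$. Let $Y$ be the set of values of $x_j$ among the members of $\mathcal P$ that begin in this way and fail at $(i,j)$. It suffices to show that $|Y|<g$.

- Suppose $j>i+1$. Then $x_i'$ is anticomplete to $Y$, by (1), and complete to $Y'$. Lemma 3 gives $|Y|<q\le g$.

- Suppose $j=i+1$. Then $x_i'$ is complete to $Y$, by (1), and anticomplete to $Y'$. If $|Y|\ge g$, then by induction $x_i'$ has an $r$-tail $y_1,\dots,y_r$ in $Y\cup Y'$. Each of $x_1,\dots,x_{i-1}$ is anticomplete to $Y$, and hence to $Y'$ by (1). So
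$$x_1,\dots,x_{i-1},\,x_i',\,y_1,\dots,y_r$$
is an induced path on $i+r\ge t+1$ vertices, which is impossible.

This proves the claim. There are fewer than $t^2$ pairs $(i,j)$, so by (4) some member of $\mathcal P$ fails nowhere. For this member,
$$x_{t-r},\,x'_{t-r+1},\dots,x'_t$$
is an induced path, and $v$ is adjacent to its first vertex only. It is the required $(r+1)$-tail. ∎

Define $d_1=0$ and $d_{r+1}=2d_r+10$. Then $d_r=10(2^{r-1}-1)<2^{r+3}$.

**Lemma 5.** *Let $1\le r\le t$. Let $A,B$ be disjoint vertex sets such that $|A|\le q$ and $B$ is $q$-rich. If no vertex of $A$ has an $r$-tail in $B$, then $\operatorname{tr}(B,A)\le q^{d_r}$.*

**Proof.** We use induction on $r$, for all $q$ at once. For $r=1$ every trace is empty. Assume the lemma for some $r<t$, and write $d=d_r$. Suppose that no vertex of $A$ has an $(r+1)$-tail in $B$, but that $\operatorname{tr}(B,A)>q^{2d+10}$. We shall construct a cloned set that contradicts Lemma 3.

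Write $\Gamma(x)$ for the trace of $x$ on $A$, and $\Gamma(Z)=\bigcup_{x\in Z}\Gamma(x)$. By shrinking $B$, we may assume that $|B|=q^{2d+10}$ and that the sets $\Gamma(x)$ for $x\in B$ are distinct.

*Forming groups.* Let $W=q^{2d+3}$. Partition $B$ greedily into *groups* of size $W$: at each step, choose a set $Z$ of $W$ remaining vertices with $|\Gamma(Z)|$ as small as possible. Every group $Z$ has $1\le|\Gamma(Z)|\le q$. Let $s$ be a most frequent value of $|\Gamma(Z)|$, and let $B^*$ be the union of the groups with this value. Then $|B^*|\ge|B|/q=q^6W$.

All of $B^*$ was still available when its first group was chosen. So every set $Y$ of $W$ vertices of $B^*$ has $|\Gamma(Y)|\ge s$. We deduce that, for each group $Z\subseteq B^*$,
$$\text{at most $qW$ vertices $x\in B^*$ satisfy }\Gamma(x)\subseteq\Gamma(Z). \tag{5}$$
Indeed, for each of the $s$ elements $a\in\Gamma(Z)$, at most $W-1$ vertices $x\in B^*$ have $\Gamma(x)\subseteq\Gamma(Z)\setminus\{a\}$. At most one has $\Gamma(x)=\Gamma(Z)$. The total is at most $s(W-1)+1\le qW$.

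*Sampling.* Choose $x_1,\dots,x_{q^2}$ from $B^*$, uniformly and independently. Let $Z_j$ be the group containing $x_j$, and let $A_j=\{x_i:i\ne j\}$. For each $j$ consider two events.

- $E_j$: we have $\Gamma(x_i)\not\subseteq\Gamma(Z_j)$ for every $i\ne j$.
- $F_j$: some $x_j'\in Z_j$ has the same trace on $A_j$ as $x_j$ and satisfies $\Gamma(x_j')\not\subseteq\Gamma(x_j)$.

By (5), $E_j$ fails with probability less than $q^2\cdot qW/(q^6W)=q^{-3}$.

Condition on $Z_j$ and on all $x_i$ with $i\neq j$, and suppose that $E_j$ holds. Then $A_j$ is disjoint from $Z_j$, and $x_j$ is uniform in $Z_j$. Each $x_i\in A_j$ has a neighbour $a\in A$ that is anticomplete to $Z_j$. Thus $x_i$ has no $r$-tail in $Z_j$, because $x_i$ followed by such a tail would be an $(r+1)$-tail of $a$ in $B$. The induction hypothesis, with $q^2$ in place of $q$, now gives
$$\operatorname{tr}(Z_j,A_j)\le q^{2d}.$$

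Divide $Z_j$ into at most $q^{2d}$ classes according to the trace on $A_j$. The event $F_j$ fails only if $\Gamma(x_j)\supseteq\Gamma(y)$ for every $y$ in the class of $x_j$. Each class has at most one vertex with this property, since the sets $\Gamma(y)$ are distinct. So $F_j$ fails with conditional probability at most $q^{2d}/W=q^{-3}$.

*The contradiction.* The probability that some $E_j$ or $F_j$ fails is less than $q^2\cdot2q^{-3}\le1$. Fix an outcome in which they all hold. The groups $Z_j$ are then distinct, so the vertices $x_j'$ make $\{x_1,\dots,x_{q^2}\}$ a cloned set.

For each $j$, some vertex of $A$ is adjacent to $x_j'$ and not to $x_j$. Since $|A|\le q$, one vertex of $A$ does this for at least $q$ indices $j$. This contradicts Lemma 3. ∎

**Proof of Theorem 1.** If $t\le3$, then $G$ is a disjoint union of cliques, so $|G|\le h(G)^2$. Now assume the theorem for some $t\ge3$, and write $c=c_t$. We verify (C1) and (C2) for the class of $P_{t+1}$-free graphs, with $K=2^{t+4}c$.

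Given $p\ge2$, put $q=p^{2c}$. Then $q\ge\max(p,t)$ and $q^{2^{t+3}}=p^K$. Every vertex set $X$ with $h(X)\le p$ is $q$-rich, because a $P_t$-free subset of $X$ has at most $p^c<q$ vertices.

For (C1), let $v$ split a cloned set $S$ with $h(S)\le p$. By Lemma 3, $v$ has fewer than $q$ non-neighbours in $S$. By Lemma 4 with $r=t$, it has fewer than $q^{t(t+2)}$ neighbours in $S$. Hence
$$|S|\le q^{(t+1)^2}\le q^{2^{t+3}}=p^K .$$

For (C2), Lemma 5 with $r=t$ gives $\operatorname{tr}(B,A)\le q^{d_t}\le p^K$.

By Theorem 2, every $P_{t+1}$-free graph $G$ satisfies $|G|\le h(G)^{384K^4}$. Finally, $4t+25\le5^t$ for $t\ge3$, so
$$384K^4\le 2^{4t+25}c^4\le c^5=c_{t+1}.$$
This completes the induction. ∎
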